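# Common ancestor type distribution: multi-type Moran models with arbitrary mutation and their large population limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the type of the common ancestor in a Moran model with $N$ individuals and finitely many types, as $N\to\infty$ with all rates fixed. We prove that its distribution converges for every fitness vector and every mutation matrix, irreducible or not, and we identify the limit. The limit can differ from the ancestral distribution of the deterministic model. It is produced by a cascade of diffusions on the time scales $N^{1/m},\dots,N^{1/2},N$, where $m$ is the size of the largest Jordan block of the leading eigenvalue. When the leading eigenspace is one-dimensional, the two distributions agree, and we compute the error term of order $N^{-1/m}$. With countably many types, convergence can fail.

**Keywords:** common ancestor type distribution; Moran model; reducible mutation; error threshold; Feller diffusion

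**Mathematics Subject Classification:** Primary 92D25, 60J28; Secondary 60F05, 60J60

## 1. Introduction

In a population of constant size, the descendants of one individual eventually replace all the others. The type of this individual, the common ancestor, records the long-term effect of selection and mutation. For two types, its distribution was studied in the diffusion limit in [7, 12, 16] and in finite populations in [11].

Cordero [4] considered the deterministic regime, in which $N\to\infty$ and the rates stay fixed. For two types with mutation in both directions, he proved that the common ancestor type distribution converges to an explicit function. This function weights each individual by its reproductive value, as does the ancestral distribution of a branching process [9].

Later work on two types covers the deterministic model with one-way mutation [1], exact formulas for finite $N$ [5], and frequency-dependent selection [2]. A representation for many types at fixed $N$ is given in [15]. The closest limit theorem for many types is due to Bieniek and Burdzy [3]. They identified the limiting ancestral line of a Fleming–Viot particle system on an irreducible finite state space; see also Tough [17] for diffusions. Their argument adapts to Moran models with irreducible mutation, and we do not regard convergence in that case as new.

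Our aim is to remove every assumption on the rates. Reducible mutation is a natural setting, since it includes models without back mutation and their error thresholds. Theorem 4.4 shows that the common ancestor type distribution converges in every model with finitely many types, and gives the limit. The reproductive value formula holds when there is a single leading class of types. It fails in general, already for three types, so the limits $N\to\infty$ and $t\to\infty$ need not commute. For a semisimple leading eigenvalue we characterise when they do. The finiteness of the type space cannot be dropped.

Theorem 5.3 concerns the speed of convergence. If the leading eigenspace is one-dimensional and the eigenvalue has algebraic multiplicity $m$, then $N^{1/m}$ times the error has an explicit limit. In particular, we obtain the exact $1/N$ correction to Cordero's theorem.

We work forward in time and linearise the dynamics by a random change of mass, a standard device for Feynman–Kac particle systems [6]. From [3] we take the use of exchangeability within a type. Weighting inherited marks by the leading eigenvector to obtain a diffusion on the time scale $N$ appears in [8, 17]. The drift in our last diffusion is an instance of the noise-induced selection described in [10, 13]. The classification of types goes back to Rothblum [14].

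Section 2 introduces the model, and Section 3 contains the estimates on the linearised process. Convergence is proved in Section 4, and its speed is determined in Section 5. Appendix A shows that the limiting objects are well defined.

Throughout, configurations are row vectors and functions of the type are column vectors. We write $zf=\sum_i z_if_i$ and $|z|=\sum_i|z_i|$, and $e_i$ is a unit row vector. Products of column vectors are pointwise. The positive constants $c,C,\gamma$ do not depend on $N$ and may change from line to line. A random vector is $O_p(\varepsilon)$ if its $L^p$ norm is $O(\varepsilon)$ for every $p\ge2$.

## 2. Preliminaries

### 2.1. The multi-type Moran model with selection and mutation

Let $S$ be a finite set of types. An individual of type $i$ reproduces at rate $r_i>0$. Its offspring has type $i$ and replaces one of the $N$ individuals, chosen uniformly. Independently, each individual mutates according to an arbitrary Markov generator $Q=(q_{ij})$. The vector $X_t$ of type counts therefore jumps from $k$ to $k+e_i-e_j$ at rate $r_ik_ik_j/N+k_jq_{ji}$, for $i\neq j$.

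Almost surely, the descendants of exactly one initial individual take over. Let $h_i^N(k)$ be the probability that this individual has type $i$, given $X_0=k$. By exchangeability, a given individual of type $i$ is the common ancestor with probability $\psi_i(k):=h_i^N(k)/k_i\le 1/k_i$. We set $\psi_i(k)=0$ if $k_i=0$.

Mark a subpopulation $k'\le k$, let marks be inherited, and let $X'_t$ count the marked individuals. The marks fix with probability $k'\psi(k)$. Hence
$$k'\psi(k)=E[X_t'\psi(X_t)],\qquad k\psi(k)=1.\tag{2.1}$$
The *marked model* is itself a Moran model, on two copies of $S$ with no mutation between them.

### 2.2. The deterministic limit

Set $A=Q+\operatorname{diag}(r)$. If $X_0/N\to x$, the type frequencies converge on bounded time intervals to $xe^{tA}/|xe^{tA}|$. Let $\lambda$ be the largest real eigenvalue of $A$, and put $B=A-\lambda\,\mathrm{Id}$.

We say that $i$ *leads to* $j$, and write $i\rightsquigarrow j$, if $i=j$ or there is a path of mutations from $i$ to $j$. A communicating class is *basic* if the corresponding diagonal block of $A$ has Perron root $\lambda$. The *level* $\ell(i)$ is the largest number of basic classes met by a mutation path from $i$, with the convention $\ell(i)=1$ if this number is zero.

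Let $m=\max_i\ell(i)$. Denote by $S_\ell$ the set of types of level $\ell$, by $\mathcal B_\ell\ne\emptyset$ the set of basic classes in $S_\ell$, and by $z^{[\ell]}$ the restriction of a vector $z$ to $S_\ell$. Mutations never increase the level, and no class in $\mathcal B_\ell$ leads to another one in $\mathcal B_\ell$.

For $a\in\mathcal B_\ell$, the Perron vectors of $a$ extend to non-negative left and right null vectors $\pi^a,\phi^a$ of the block of $B$ on $S_\ell$. Indeed, the extension only requires inverting blocks made of non-basic classes. The support of $\pi^a$ consists of the types in $S_\ell$ to which $a$ leads. The support of $\phi^a$ consists of the types in $S_\ell$ that lead to $a$. We extend both vectors by zero to $S$, and may assume that $\pi^a\phi^b=\delta_{ab}$.

Put $\rho_{ab}=\pi^aQ\phi^b\geq 0$ if $b$ is one level below $a$, and $\rho_{ab}=0$ otherwise. We fix the remaining normalisation, from level $1$ upwards, by
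$$|\pi^a|=1\quad(a\in\mathcal B_1),\qquad \sum_b\rho_{ab}=1\quad(a\in\mathcal B_\ell,\ \ell\ge2).$$
This is possible because a path from $a$ meeting $\ell$ basic classes leaves $a$ through a type in $S_{\ell-1}$ that leads to $\mathcal B_{\ell-1}$. Finally, set
$$\Phi^\ell=\sum_{a\in\mathcal B_\ell}\phi^a,\qquad \Phi=\Phi^m .$$
Then $B\Phi^\ell\ge0$, and $B\phi^a=0$ for $a\in\mathcal B_m$. If $\ell\ge2$, then $\Phi^\ell>0$ on $S_\ell$.

On $S_\ell$, the eigenvalue $0$ has algebraic multiplicity $|\mathcal B_\ell|$, and we have found that many independent null vectors. All other eigenvalues have negative real part. Duhamel's formula and induction on $\ell-n$ now give, for the $S_\ell\times S_n$ block with $\ell\ge n$,
$$(e^{tB})_{\ell n}=\frac{t^{\ell-n}}{(\ell-n)!}\sum_{a\in\mathcal B_\ell,\,b\in\mathcal B_n}\phi^a(\rho^{\ell-n})_{ab}\,\pi^b+\begin{cases}O(e^{-\gamma t}),&\ell=n,\\ O((1+t)^{\ell-n-1}),&\ell>n.\end{cases}\tag{2.2}$$
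Thus $m$ is the size of the largest Jordan block of $\lambda$. For $x\Phi>0$, the *deterministic ancestral distribution* is
$$g_i(x):=\lim_{t\to\infty}\frac{x_i(e^{tA}\mathbf 1)_i}{xe^{tA}\mathbf 1}=\frac{x_i\Phi_i}{x\Phi}.$$

### 2.3. The two-type case: known facts

The model of [4] has $S=\{0,1\}$, $r=(1+s,1)^\top$, $q_{01}=u\nu_1$ and $q_{10}=u\nu_0$, with $s,u,\nu_0,\nu_1>0$ and $\nu_0+\nu_1=1$. Put
$$\Delta=(s-u)^2+4su\nu_0,\qquad \ell_-=\frac{s+u-\sqrt\Delta}{2u\nu_1},\qquad x_0^+=\frac{s-u+\sqrt\Delta}{2s},$$
and $d(x)=1-\ell_-(1-x)$. Cordero's theorem states that $h_0^N\to x/d(x)$ if the initial frequency of type $0$ tends to $x\in(0,1)$. Here $\Phi$ is proportional to $(1,1-\ell_-)^\top$, so this limit is $g_0$.

## 3. The linearised population process

Given $|Z_0|>0$, define
$$|Z_t|=|Z_0|\exp\int_0^t\Big(\frac{X_sr}{N}-\lambda\Big)ds,\qquad Z_t=\frac{|Z_t|}{N}X_t .$$
For marked individuals we put $Z'_t=|Z_t|X'_t/N$. The jump rates show that $dZ_t=Z_tB\,dt+dM_t$, where $M$ is a martingale with $d\langle Mf,M\tilde f\rangle_t=N^{-1}\Gamma(Z_t;f,\tilde f)\,dt$ and
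$$\Gamma(z;f,\tilde f)=\sum_{i,j}\big(r_iz_iz_j+|z|z_iq_{ij}\big)(f_i-f_j)(\tilde f_i-\tilde f_j).\tag{3.1}$$
The jumps of $M(j)$ are at most $|Z_t|/N$ in size, and
$$d\langle M(j)\rangle_t\le\frac CN\,|Z_t|\sum_{i\rightsquigarrow j}Z_t(i)\,dt.\tag{3.2}$$

For a time scale $T\ge1$, set
$$\hat Z_t(j)=T^{\ell(j)-m}Z_{Tt}(j),\qquad \hat P_t(i,j)=T^{\ell(j)-\ell(i)}e^{TtB}(i,j),$$
and rescale $M$ in the same way as $Z$. Then
$$\hat Z_t=\hat Z_0\hat P_t+\int_0^t d\hat M_s\,\hat P_{t-s}.\tag{3.3}$$
By (2.2), $\hat P$ is bounded on bounded time intervals, uniformly in $T$.

**Lemma 3.1 (Moments).** *Let $p\ge2$, $K<\infty$, $1\le T\le N^{1/m}$ and $\eta_j=T^{\ell(j)}/N$. Then $\sup_{t\le K}\|\hat Z_t\|_p\le C|\hat Z_0|$. For every bounded deterministic function $f$ on $[0,K]$,*
$$\Big\|\sup_{t\le K}\Big|\int_0^tf\,d\hat M(j)\Big|\Big\|_p\le C|\hat Z_0|\sqrt{\eta_j}\,\big(\|f\|_{L^2}+T^{-1}\|f\|_\infty\big).$$

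*Proof.* We have $|Z_{Tt}|\le T^{m-1}|\hat Z_t|$ and $\sum_{i\rightsquigarrow j}Z_{Tt}(i)\le T^{m-\ell(j)}|\hat Z_t|$. Hence $\hat M(j)$ has bracket density at most $C\eta_j|\hat Z_t|^2$ and jumps at most $\eta_j|\hat Z_{t-}|/T$.

The Burkholder–Rosenthal inequality states that $E\sup|L|^p\le C_pE[\langle L\rangle^{p/2}+\sum_s|L_s-L_{s-}|^p]$ for a martingale $L$ started at $0$. Since $\eta_j\le1$, it gives
$$E\sup_{u\le t}\Big|\int_0^uf\,d\hat M(j)\Big|^p\le C\eta_j^{p/2}\,E\Big[\Big(\int_0^tf^2|\hat Z|^2\Big)^{p/2}+T^{2-p}\int_0^t|f|^p|\hat Z|^p\Big].$$
Together with (3.3) and Gronwall's lemma, this proves the first claim. The second follows from Minkowski's inequality and $T^{2/p-1}\|f\|_{L^p}\le\|f\|_{L^2}+T^{-1}\|f\|_\infty$. ∎

From now on, unless stated otherwise, we assume $k\Phi>0$ and take
$$T=N^{1/m},\qquad Z_0=\frac{k}{k\Phi},\qquad Y^N_a(t)=\hat Z_t\phi^a\quad(a\in\mathcal B_m).$$
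The $Y^N_a$ are non-negative martingales with $|Y^N(0)|=1$. We write $\varepsilon_N=\sum_{n<m}|\hat Z_0^{[n]}|$.

**Lemma 3.2 (Slow variables).** *Suppose that $|\hat Z_0|$ is bounded. Uniformly on bounded time intervals,*
$$\hat Z_t^{[m]}=\sum_{a\in\mathcal B_m}Y^N_a(t)\,\pi^a+O_p(T^{-1/2}+e^{-\gamma Tt}),$$
*and, for $n<m$,*
$$\hat Z_t^{[n]}=\sum_{b\in\mathcal B_n}\int_0^t\frac{(t-s)^{m-1-n}}{(m-1-n)!}\big(Y^N(s)\rho^{m-n}\big)_b\,ds\;\pi^b+O_p(T^{-1/2}+\varepsilon_N).$$

*Proof.* Insert (2.2) in the level-$m$ part of (3.3). Lemma 3.1, applied to integrands bounded by $Ce^{-\gamma T(t-s)}$, gives the first formula.

Next use variation of constants on $S\setminus S_m$, treating mutations out of $S_m$ as a source. The initial mass contributes $O(\varepsilon_N)$. The martingale term is $O_p(T^{-1/2})$, because $\eta_j\le1/T$ below level $m$. The source contributes
$$\int_0^t\hat Z_s^{[m]}\sum_{\ell=n}^{m-1}Q_{m\ell}\,T^{n+1-m}(e^{T(t-s)B})_{\ell n}\,ds$$
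to level $n$, where $Q_{m\ell}$ is the $S_m\times S_\ell$ block of $Q$. By (2.2), we may keep only the leading term for $\ell=m-1$, with an error $O(T^{-1}+e^{-\gamma T(t-s)})$ in the kernel. Substituting the first formula completes the proof. ∎

The next lemma turns a small mass into actual extinction.

**Lemma 3.3 (Extinction).** *For $a\in\mathcal B_m$, $t\ge0$, $\varepsilon\in(0,1]$ and $\delta>0$,*
$$P\Big(Y_a^N(t+1)>0,\ \sup_{[t,t+1]}Y_a^N\le\varepsilon,\ \int_t^{t+1}T^{1-m}|Z_{Ts}|\,ds\ge\delta\Big)\le\frac{C\sqrt\varepsilon}{\delta}.$$

*Proof.* Let $U$ be the support of $\phi^a$. The martingale $Z\phi^a$ is absorbed at $0$. At a value $y>0$, a jump of size $\xi$ contributes its rate times
$$\sqrt{y+\xi}-\sqrt y-\frac{\xi}{2\sqrt y}=-\frac{(\sqrt{y+\xi}-\sqrt y)^2}{2\sqrt y}$$
to the drift of $\sqrt{Z\phi^a}$. This expression is non-positive, and at most $-\xi^2/(8y^{3/2})$ if $\xi<0$.

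Keep only the events in which an individual with type in $U$ is replaced by an offspring with type outside $U$. They show that the drift is at most $-c\,Z\mathbf 1_{S\setminus U}/(N\sqrt y)$. After rescaling time, we obtain
$$E\int_0^\infty T^{1-m}\,(Z_{Ts}\mathbf 1_{S\setminus U})\;Y^N_a(s)^{-1/2}\,\mathbf 1_{\{Y^N_a(s)>0\}}\,ds\le C.$$
Since $Z\mathbf 1_U\le C Z\phi^a$, the integral is at least $(\delta-C\varepsilon)/\sqrt\varepsilon$ on the event in the statement. Markov's inequality gives the result if $C\varepsilon\le\delta/2$. Otherwise the bound is trivial after enlarging the constant. ∎

## 4. The common ancestor type distribution: convergence

### 4.1. The limiting objects

For a basic class $a$, set
$$v_a=\pi^a\big(r(\phi^a)^2\big)>0,\qquad\beta_a=\pi^a(r\phi^a),\qquad\sigma_a=\beta_a-2v_a.$$
To each probability vector $y$ on $\mathcal B_\ell$ we associate, recursively in $\ell$, a probability vector $w^\ell(y)$ on $\mathcal B_\ell$. Below, the $W_a$ are independent Brownian motions, and $0/0=0$.

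*Level $1$.* Start from $y$ the diffusion
$$dy=\sum_{a\in\mathcal B_1}(e_a-y)\big(\sigma_ay_a\,dt+\sqrt{2v_ay_a}\,dW_a\big).\tag{4.1}$$
By Lemma A.1, it is unique in law and is absorbed at a vertex of the simplex in finite time. Let $w_a^1(y)$ be the probability that this vertex is $e_a$.

*Level $\ell\ge2$.* Let $F_a$, $a\in\mathcal B_\ell$, be independent Feller diffusions,
$$dF_a=\sqrt{2v_aF_a}\,dW_a,\qquad F(0)=y.\tag{4.2}$$
By Lemma A.2, there is a unique solution $\theta$ of
$$\theta^{(\ell)}(t)=|F(\theta(t))|,\qquad\theta(0)=\dots=\theta^{(\ell-1)}(0)=0.\tag{4.3}$$
Put $I_a=\int_0^\infty F_a(\theta(t))\,dt$. Since $\theta(t)\to\infty$ and $F$ dies out in finite time, $0<|I|<\infty$. Define
$$w_a^\ell(y)=E\Big[\sum_{b\in\mathcal B_{\ell-1}}\frac{I_a\rho_{ab}}{(I\rho)_b}\;w_b^{\ell-1}\Big(\frac{I\rho}{|I|}\Big)\Big].\tag{4.4}$$
Here $I_a\rho_{ab}$ is the mass that class $a$ passes to class $b$ before it disappears.

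At every level, $y_a=0$ implies $w^\ell_a(y)=0$. For $0\le y'\le y$, set
$$H^\ell(y',y)=\sum_{a\in\mathcal B_\ell}w_a^\ell(y)\frac{y'_a}{y_a}.$$

**Lemma 4.1 (Marks).** *Consider these objects for the marked model, started from $y'$ on the marked classes and $y-y'$ on the unmarked ones. At level $1$, absorption at a marked vertex has probability $H^1(y',y)$. At level $\ell\ge2$, let $I'$ denote the marked integrals and $I$ the sums of the marked and unmarked ones. Then*
$$E\big[H^{\ell-1}(I'\rho/|I|,\,I\rho/|I|)\big]=H^\ell(y',y).$$

*Proof.* Split each class into finitely many copies with the same constants. In (4.1) and (4.2), adding coordinates that belong to copies of the same class yields a system of the same form.

By uniqueness in law, for fixed $y$, the probability of absorption at a given copy of $a$ depends only on the initial mass of that copy. It is non-negative and additive in this mass, hence linear. This proves the first claim.

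The same reasoning applies to $E[F_a'(u)G(F)]$, where $F'$ is the marked part, $F$ is the total, and $G\ge0$ is a bounded functional. It gives $E[F'_a(u)\mid F]=F_a(u)y_a'/y_a$. As $\theta$ is a function of $F$, we get $E[I_a'\mid F]=I_ay_a'/y_a$. The second claim now follows from (4.4). ∎

### 4.2. Asymptotic behaviour of the probabilities $h^N$

Call a sequence $(k_N)$ of initial configurations *admissible* if $k_N\Phi>0$, $|\hat Z_0|$ is bounded and $\varepsilon_N\to0$. Sequences may be indexed by any infinite set of population sizes.

**Proposition 4.2 (The top level).** *Let $(k_N)$ be admissible, with $Y^N(0)\to y$. Then $(Y^N)$ is tight, and every limit point $Y$ is continuous.*

1. *If $m=1$, then $|Y|$ never vanishes and $Y/|Y|$ solves (4.1).*
2. *If $m\ge2$, then $Y$ has the law of $F\circ\theta$ from (4.2) and (4.3), with $\ell=m$.*

*Proof.* By Lemma 3.1 and its proof, $Y^N$ and its bracket densities have bounded moments on bounded time intervals. The expected sum of the fourth powers of its jumps is $O(T^{-2})$. The Aldous–Rebolledo criterion gives tightness. Limit points are continuous martingales, whose brackets are the limits of those of $Y^N$.

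The density of $\langle Y_a^N,Y_b^N\rangle$ is $T^{1-m}\Gamma(Z_{Tt};\phi^a,\phi^b)$. When $Bf=B\tilde f=0$, expanding (3.1) gives
$$\Gamma(z;f,\tilde f)=|z|\,z\big[2rf\tilde f+B(f\tilde f)\big]+(zB\mathbf 1)\,z(f\tilde f)-z(rf)\,z\tilde f-z(r\tilde f)\,zf.\tag{4.5}$$
The functions $\phi^a\phi^b$ and $B(\phi^a\phi^b)$ are supported on $S_m$. For $a'\in\mathcal B_m$,
$$\pi^{a'}B(\phi^a\phi^b)=0,\qquad\pi^{a'}(r\phi^a\phi^b)=v_a\mathbf 1_{\{a=b=a'\}},\qquad \pi^{a'}(r\phi^a)=\beta_a\delta_{aa'}.$$
By Lemma 3.2, $T^{1-m}Z_{Tt}$ is asymptotically a combination of the vectors $\pi^b$, $b\in\mathcal B_1$, and these satisfy $\pi^bB=0$. For $t>0$, its total mass converges to
$$\zeta(t)=\begin{cases}|Y(t)|,&m=1,\\[2pt] \displaystyle\int_0^t\frac{(t-s)^{m-2}}{(m-2)!}|Y(s)|\,ds,&m\ge2.\end{cases}$$
The last two terms of (4.5) are $O_p(1)$, so they contribute only when $m=1$. Therefore
$$d\langle Y_a,Y_b\rangle=\big(2\delta_{ab}v_aY_a\zeta-\mathbf 1_{\{m=1\}}(\beta_a+\beta_b)Y_aY_b\big)\,dt.$$

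Let $m=1$. Then $d\langle|Y|\rangle\le C|Y|^2dt$, so $|Y|$ stays positive. A smooth function $f$ that is homogeneous of degree zero satisfies $\sum_bY_b\partial_a\partial_bf=-\partial_af$. By Itô's formula, $f(Y)$ has drift
$$\sum_a\big(v_aY_a|Y|\,\partial_a^2f+\beta_aY_a\,\partial_af\big).$$
On the simplex, this is the generator of (4.1).

Let $m\ge2$. Then $\theta(t)=\int_0^t\zeta$ is an increasing bijection of $[0,\infty)$. The coordinates of $F=Y\circ\theta^{-1}$ are continuous local martingales with brackets $2\delta_{ab}v_a\int F_a$, so they solve (4.2). By the definition of $\zeta$, the function $\theta$ solves (4.3). ∎

**Proposition 4.3 (Fixation of marks).** *Let $(k_N)$ be admissible and $k_N'\le k_N$. Assume that $k_N\phi^a/k_N\Phi\to y_a$ and $k_N'\phi^a/k_N\Phi\to y_a'$ for all $a\in\mathcal B_m$. Then $k_N'\psi(k_N)\to H^m(y',y)$.*

*Proof.* We use induction on $m$, and apply the preceding results to the marked model. It suffices to treat a subsequence along which $k'_N\psi(k_N)$ converges.

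Fix $t>0$. By passing to a further subsequence and using Skorohod's representation, we may assume that $Y^N\to Y$ locally uniformly, almost surely. We may also assume that the errors in Lemma 3.2 at times $t+1$ and $t+2$ tend to zero almost surely.

A coordinate of $Y$ that vanishes at time $t$ stays at zero. Moreover, $\int_t^{t+1}T^{1-m}|Z_{Ts}|\,ds\to\int_t^{t+1}\zeta>0$ in probability. Lemma 3.3 gives $P(Y_a(t)=0,\,Y_a^N(t+1)>0)\to0$. Along one more subsequence, almost surely,
$$Y_a(t)=0\quad\Longrightarrow\quad Y_a^N(t+1)=0\ \text{ for all large }N.\tag{4.6}$$

*The case $m=1$.* Suppose that all marked coordinates of $Y^N(t+1)$ vanish. Then, at time $N(t+1)$, no marked individual has a type that leads to a basic class. The conditional expectation of $|Z'_{N(t+2)}|$ is therefore at most $Ce^{-\gamma N}|Z_{N(t+1)}|$. A single individual has mass $|Z_{N(t+2)}|/N$, and $|Z_{N(t+2)}|\to|Y(t+2)|>0$. Hence the marks are extinct at time $N(t+2)$, outside an event of vanishing probability.

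The same argument applies to the unmarked individuals. By (4.6), the limit of $k'_N\psi(k_N)$ is at least the probability that (4.1) is absorbed at a marked vertex by time $t$. It is at most one minus the corresponding probability for the unmarked vertices. Let $t\to\infty$ and use Lemma 4.1.

*The case $m\ge2$.* We work on the event $\{Y(t)=0\}$. By (4.6), for large $N$ there is no individual of level $m$ at time $T(t+1)$. The population then evolves as the model on $S\setminus S_m$. This model has the same $\lambda$, levels and constants, and its top level is $m-1$.

By Lemma 3.2, for $b\in\mathcal B_{m-1}$, the total and marked values of $\hat Z_{t+1}\phi^b$ converge to $(I\rho)_b$ and $(I'\rho)_b$. Since $\hat Z_{t+1}$ converges and $|I|>0$,
$$\frac{X_{T(t+1)}(j)}{X_{T(t+1)}\Phi^{m-1}}=O\big(T^{m-1-\ell(j)}\big).$$
As $T=o(N^{1/(m-1)})$, these configurations are admissible for the smaller model. By the induction hypothesis, the conditional fixation probability of the marks tends to $H^{m-1}(I'\rho/|I|,I\rho/|I|)$.

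By (2.1), bounded convergence and Lemma 4.1, the limit of $k_N'\psi(k_N)$ differs from $H^m(y',y)$ by at most $P(Y(t)\ne0)$. This tends to zero as $t\to\infty$. ∎

**Theorem 4.4 (Convergence for arbitrary selection and mutation).** *Let $S$ be finite, and let $r>0$ and $Q$ be arbitrary. If $k_N/N\to x$ and $x\Phi>0$, then, for every $i\in S$,*
$$\lim_{N\to\infty}h_i^N(k_N)=h_i(x):=\sum_{a\in\mathcal B_m}w_a^m(y)\,\frac{x_i\phi_i^a}{x\phi^a},\qquad\text{where } y_a=\frac{x\phi^a}{x\Phi}.$$
*In particular, the limit exists at every $x$ with positive coordinates.*

*Proof.* The vectors $Z_0=k_N/k_N\Phi$ are bounded, so $(k_N)$ is admissible. Mark all individuals of type $i$ and apply Proposition 4.3, with $y_a'=x_i\phi_i^a/x\Phi$. ∎

**Corollary 4.5 (Exchange of limits).**

1. *If $\mathcal B_m$ consists of one class, then $h=g$.*
2. *If $m=1$, then $h=g$ on $\{x\Phi>0\}$ if and only if $\sigma_a$ is the same for all basic classes.*

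*Proof.* In the first case, $w^m\equiv1$.

Let $m=1$. If $w^1(y)=y$ for all $y$, then $h=g$. For the converse, take $x=\sum_ay_a\pi^a$. Then $\sum_{i\in a}h_i(x)=w_a^1(y)$ and $\sum_{i\in a}g_i(x)=y_a$.

By the Markov property, $w^1(y)=y$ for all $y$ if and only if (4.1) is a martingale from every starting point. Its drift has coordinates $y_a\sum_by_b(\sigma_a-\sigma_b)$, and these vanish identically if and only if $\sigma$ is constant. ∎

**Remark 4.6 (Three types).** Take $S=\{1,2,3\}$ and $r=(1,2,\tfrac12)^\top$, with $q_{23}=1$ as the only mutation. Then $\lambda=1$, $m=1$, and the basic classes are $a=\{1\}$ and $b=\{2\}$. We have $\pi^b=(0,\frac13,\frac23)$ and $\phi^b=(0,3,0)^\top$. This gives $(v_a,\sigma_a)=(1,-1)$ and $(v_b,\sigma_b)=(6,-10)$.

The coordinate $y=y_a$ of (4.1) has generator $y(1-y)[(1+5y)\partial_y^2+9\partial_y]$. Consequently, with $y=x_1/(x_1+3x_2)$,
$$h_1(x)=\frac{1-(1+5y)^{-4/5}}{1-6^{-4/5}},\qquad\text{whereas}\qquad g_1(x)=y.$$

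**Remark 4.7 (The hypotheses cannot be dropped).** If $x\Phi=0$, the behaviour of $h^N(k_N)$ need not be determined by $x$. For two types without mutation, a fixed number $k$ of fit individuals fixes with limiting probability $1-(1+s)^{-k}$; see [4, Section 3.1].

Convergence can also fail for countably many types with bounded rates. Let $S=\mathbb N_0$ and $r_n=2-2^{-n}$. For $n\ge2$, let type $n\bmod2$ mutate to type $n$ at rate $u_n>0$, with no other mutations. Start with $\lfloor N/2\rfloor$ individuals of type $0$ and the rest of type $1$.

Suppose that $u_2,\dots,u_n$ have been chosen. In the model truncated at $n$, the only basic class is $\{n\}$. By Corollary 4.5, there are $N_n>N_{n-1}$ and $t_n$ such that, at size $N_n$, the descendants of an individual of type $n\bmod2$ fix by time $t_n$ with probability at least $0.9$. Require the later rates to satisfy $N_nt_n\sum_{j>n}u_j\le0.1$. In the full model, $h_0^{N_n}\ge0.8$ for even $n$ and $h_0^{N_n}\le0.2$ for odd $n$.

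## 5. The common ancestor type distribution: speed of convergence

In this section we assume that $\ker B$ is one-dimensional. The algebraic multiplicity of $\lambda$ is the number of basic classes, so each $\mathcal B_\ell$ then consists of a single class $a_\ell$. We write $\pi^\ell=\pi^{a_\ell}$, and denote by $D_\ell$ the set of types to which $a_\ell$ leads. Note that $D_\ell$ contains $a_1,\dots,a_\ell$.

### 5.1. The contribution of the lower levels

**Lemma 5.1 (A uniform bound).** *There is a constant $C$ such that $(k\Phi^n)\,\psi_j(k)\le C$ for all $N$, all $k$, and all $j,n$ with $\ell(j)\le n$.*

*Proof.* Fix $N$ and $n$, and let $\Sigma<\infty$ be the maximum of the left-hand side over $k$ and $j$. Take $k$ with $k\Phi^n>0$ and $k_j>0$. Mark one individual of type $j$, and use the normalisation $Z_0=k$. Fix $t>0$.

Let $f$ be either $\Phi^n$ or $\mathbf 1_{\{i\}}$ with $i\in D_n$. Let $U$ be the set of types leading to the support of $f$. It contains the support of $\Phi^n$. Variation of constants and (3.2) give
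$$E[Z_tf]\ge c_t\,k\mathbf 1_U,\qquad\operatorname{Var}(Z_tf)\le C_t\,k\mathbf 1_U .$$
Also $E[Z_t\Phi^n]\ge k\Phi^n$, since $B\Phi^n\geq0$. By Chebyshev's inequality, outside an event of probability at most $C_t/k\Phi^n$,
$$Z_t\Phi^n\ge\tfrac12k\Phi^n\qquad\text{and}\qquad Z_t(i)\ge c_t\,k\Phi^n\quad(i\in D_n).$$
The marked individuals have level at most $n$. When these bounds hold, we therefore have
$$X_t'\psi(X_t)\le\sum_{i\in D_n}\frac{Z_t'(i)}{Z_t(i)}+\Sigma\sum_{i\notin D_n}\frac{Z_t'(i)}{Z_t\Phi^n}.$$
A mutation path from $j$ to $i\notin D_n$ meets no basic class, so $E[Z_t'(i)]=e^{tB}(j,i)\le Ce^{-\gamma t}$ for such $i$. Now (2.1) yields $\Sigma\le C_t+Ce^{-\gamma t}\Sigma$. Choose $t$ with $Ce^{-\gamma t}\le\frac12$. ∎

Set $\Psi(k)=(k\Phi)\psi(k)$, and let $\mathcal K_N^\omega$ be the set of configurations of size $N$ with $k\Phi\ge N(\log N)^{-\omega}$. For $m\ge2$, define
$$\kappa=E[1/I],$$
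where $I$ is the variable of Section 4.1 at level $m$, started from $y=1$.

**Lemma 5.2.** *Let $m\ge2$. Then $0<\kappa<\infty$. Fix $\omega>0$ and $j$ with $\ell(j)<m$. Let $k_N\in\mathcal K_N^\omega$ be such that $\mu_N:=k_N(j)/k_N\Phi$ is bounded away from zero. Then*
$$\Psi_j(k_N)=O(T^{\ell(j)-m}).$$
*If, in addition, $\ell(j)=m-1$ and $\mu_N\to\infty$, then $T\,\Psi_j(k_N)\to\kappa\,\Phi_j^{m-1}$.*

*Proof.* The sequence is admissible, with $\varepsilon_N=O(T^{-1/2})$. Mark all individuals of type $j$, and put
$$R_t(i)=\mu_N^{-1}T^{\ell(i)-\ell(j)}Z'_{Tt}(i).$$
This process satisfies an equation of the form (3.3), with $R_0=e_j$. By (3.2) for the marked model, the driving martingale has bracket density at most $C\mu_N^{-1}|\hat Z_t||R_t|$. Gronwall's lemma and Lemma 3.1 give
$$\|R_t-e_j\hat P_t\|_2\le C_t\,\mu_N^{-1/2}.\tag{5.1}$$

Fix $t\ge2$. By (2.1), $T^{m-\ell(j)}\Psi_j(k_N)=E[\Xi_N]$, where
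$$\Xi_N=T^{m-\ell(j)}\mu_N^{-1}X'_{Tt}\psi(X_{Tt})\le CN.$$
Put $U_i=(X_{Tt}\Phi^{\ell(i)})\psi_i(X_{Tt})$. By Lemma 5.1, $U_i\le C$. Whenever the denominators are positive,
$$\Xi_N=\sum_{i:\,\ell(i)<m}\frac{R_t(i)\,U_i}{\hat Z_t\Phi^{\ell(i)}}.\tag{5.2}$$

We next bound the denominators from below. For $n<m$, Lemma 3.2 gives
$$\hat Z_t\Phi^n\ge c\,t^{m-1-n}\int_0^1Y^N(s)\,ds+O_p(T^{-1/2}),\tag{5.3}$$
with $c$ independent of $t$. For $T^{-2}\le\varepsilon\le\frac12$, Lemma 3.1 gives
$$P\Big(\int_0^1Y^N<\varepsilon\Big)\le P\Big(\sup_{s\le2\varepsilon}|Y^N(s)-1|\ge\tfrac12\Big)\le C_p\,\varepsilon^{p/2}.$$
In the limit, $1/\int_0^1Y$ is integrable, and so $0<\kappa<\infty$.

These estimates also show that $P(\hat Z_t\Phi^n<\varepsilon)\le C_{p,t}\,\varepsilon^p$ for every $p$ and all $\varepsilon\ge T^{-1/4}$. Thus, outside an event of probability $O(N^{-2})$, all denominators in (5.2) are at least $T^{-1/4}$, and there their inverses have bounded moments of every order. By (5.1) and Hölder's inequality, $(\Xi_N)$ is bounded in $L^{3/2}$. This proves the bound on $\Psi_j$.

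Now let $\ell(j)=m-1$ and $\mu_N\to\infty$. Pass to almost surely convergent subsequences as in Proposition 4.3, with $t-1$ in place of $t$. By (5.1) and (2.2), we may assume that
$$R_t\to\Phi_j^{m-1}\sum_{n<m}\frac{t^{m-1-n}}{(m-1-n)!}\,\pi^n.\tag{5.4}$$
By Lemma 3.2, $X_{Tt}(i)/X_{Tt}\Phi^{\ell(i)}\to\pi_i^{\ell(i)}$ for $\ell(i)<m$.

On $\{Y(t-1)=0\}$, Proposition 4.3 for the model on $S\setminus S_m$ gives $h_i^N(X_{Tt})\to\pi_i^{m-1}\Phi_i^{m-1}$. Hence $U_i\to\Phi_i^{m-1}$ whenever $\pi_i^{\ell(i)}>0$. On the same event $\hat Z_t\Phi^{m-1}\to I$, so (5.2) and (5.4) give $\Xi_N\to\Phi_j^{m-1}/I$.

On the complementary event, (5.2)–(5.4) give $\limsup_N\Xi_N\le C/\int_0^1Y$, with $C$ independent of $t$. Take expectations, using uniform integrability, and then let $t\to\infty$. ∎

### 5.2. The first-order correction

For $m=1$, define the column vector $\Lambda(x)$, linear in $x\geq 0$, by
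$$\Lambda_j(x)=\sum_l\Big[x_l(r_j+r_l)\Phi_j(\Phi_j-\Phi_l)+|x|\,q_{jl}(\Phi_j-\Phi_l)^2\Big].$$
We use the same notation for $m\geq2$ in the proof below.

For $m\ge2$, there is a vector $\chi$ with $B\chi=\Phi$ that equals $\Phi^{m-1}$ outside $S_m$. Indeed, the solvability condition on $S_m$ is $\pi^m(\Phi-Q\Phi^{m-1})=0$, and it holds by our normalisation.

**Theorem 5.3 (Speed of convergence).** *Assume that $\ker B$ is one-dimensional. Let $k_N/N\to x$ with $x\Phi>0$. Fix $i\in S$ and put $z=(x_ie_i-g_i(x)x)/x\Phi$. Then*
$$\lim_{N\to\infty}N^{1/m}\big(h_i^N(k_N)-g_i(k_N/N)\big)=\begin{cases}\displaystyle-\frac1{x\Phi}\int_0^\infty ze^{tB}\Lambda(xe^{tB})\,dt,&m=1,\\[8pt]\kappa\,z\chi,&m\ge2.\end{cases}$$
*For $m\ge2$, the limit is strictly positive whenever $i\in a_{m-1}$ and $x_i>0$.*

*Proof.* We write $\tilde O$ for a bound that holds up to a power of $\log N$, uniformly in $k\in\mathcal K_N^\omega$. The power may depend on $\omega$. Let
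$$\delta_N(\omega)=\max_{k\in\mathcal K_N^\omega}|h^N(k)-g(k/N)|.$$

*Step 1: a short initial period.* Start from $k\in\mathcal K_N^\omega$ and mark type $i$. Put $V_t=Z_t'-g_i(k/N)Z_t$, so that $V_0\Phi=0$. Let $\tau=(\log N)^2$. Lemma 3.1, with time scale $\tau$, gives for every $p$
$$\sup_{t\le\tau}\big(\|Z_t-Z_0e^{tB}\|_p+\|V_t-V_0e^{tB}\|_p\big)=\tilde O(N^{-1/2}).\tag{5.5}$$

The level-$m$ part of $Z_0e^{(\tau-1)B}$ tends to $\pi^m$, and $\pi^me^B>0$ on $D_m$. Hence $Z_0e^{\tau B}\ge c$ on $D_m$. Outside $D_m$ this vector is $\tilde O(e^{-\gamma\tau})$, because a path ending there meets no basic class.

Let $G$ be the event that $|Z_\tau-Z_0e^{\tau B}|\le N^{-1/3}$ and that $X_\tau$ is supported on $D_m$. Under the first condition, each individual has mass at least $c/N$. Markov's inequality therefore shows that $P(G^c)$ decays faster than every power of $N$. On $G$, for large $N$,
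$$X_\tau\in\mathcal K_N^{\omega+2m},\qquad X_\tau(j)\ge c\,X_\tau\Phi\quad(j\in D_m).\tag{5.6}$$

By (2.1), $h_i^N(k)-g_i(k/N)=E_1+E_2+E_3+O(N^{-2})$, where
$$E_1=E\Big[\frac{V_\tau\Phi}{Z_\tau\Phi};G\Big],\qquad E_2=E\Big[\frac{V_\tau^{[m]}(\Psi(X_\tau)-\Phi)}{Z_\tau\Phi};G\Big],\qquad E_3=\sum_{n<m}E\Big[\frac{V_\tau^{[n]}\Psi(X_\tau)}{Z_\tau\Phi};G\Big].$$

*Step 2: bounds on the three terms.* The processes $V\Phi$ and $Z\Phi$ are martingales started at $0$ and $1$. By (3.1) for the marked model, their bracket has density $N^{-1}V_t\Lambda(Z_t)$. Expanding $1/Z_\tau\Phi$ around $1$ and using (5.5), we obtain
$$E_1=-\frac1N\int_0^\tau V_0e^{tB}\Lambda(Z_0e^{tB})\,dt+\tilde O(N^{-3/2})=\tilde O(N^{-1}).\tag{5.7}$$

Since $V_0\Phi=0$, (2.2) and (5.5) give $\|V_\tau^{[m]}\|_2=\tilde O(N^{-1/2})$. On $G$, (5.6) gives $|\Psi_j(X_\tau)-\Phi_j|\le C\delta_N(\omega+2m)$ for $j\in D_m$, and $V_\tau$ vanishes outside $D_m$. Hence
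$$|E_2|\le\tilde O(N^{-1/2})\,\delta_N(\omega+2m).$$

Lemma 5.2 holds along arbitrary sequences, and therefore uniformly over the configurations in (5.6). It shows that level $n$ contributes $\tilde O(T^{n-m})$ to $E_3$. Altogether,
$$\delta_N(\omega)\le\tilde O(T^{-1})+\tilde O(N^{-1/2})\,\delta_N(\omega+2m).$$
Apply this inequality twice and use $\delta_N\le2$. We get $\delta_N(\omega)=\tilde O(T^{-1})$ for every $\omega$, and consequently $E_2=o(T^{-1})$.

*Step 3: the limit.* Now take $k=k_N$. Then $Z_0\to x/x\Phi$ and $V_0\to z$.

If $m=1$, then $E_3=0$ and $|V_0e^{tB}|\le Ce^{-\gamma t}$. The result follows from (5.7) by dominated convergence.

If $m\ge2$, then $E_1=o(T^{-1})$, and only level $m-1$ matters in $E_3$. The level-$m$ part of $V_0e^{tB}$ decays exponentially. By Duhamel's formula, its level-$(m-1)$ part converges exponentially fast to a multiple of $\pi^{m-1}$, uniformly in $N$. The multiple is $V_0\chi$, because
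$$V_0e^{tB}\chi=V_0\chi+tV_0\Phi=V_0\chi .$$
Thus $V_\tau^{[m-1]}\to(z\chi)\pi^{m-1}$ in $L^2$.

If $\pi_j^{m-1}>0$, then (2.2) gives $X_\tau(j)/X_\tau\Phi\sim\tau\pi_j^{m-1}\to\infty$, uniformly on $G$. By Lemma 5.2, $T\Psi_j(X_\tau)\to\kappa\Phi_j^{m-1}$ uniformly on $G$. For the other types of level $m-1$, $T\Psi_j(X_\tau)$ is bounded on $G$. It follows that $TE_3\to\kappa\,z\chi$.

Finally, $z\chi=x_i\Phi_i^{m-1}/x\Phi$ for $i\in a_{m-1}$, which proves the last assertion. ∎

**Remark 5.4.** If $Q$ is irreducible, then $m=1$ and $\Phi>0$. By compactness, $\max_k|h^N(k)-g(k/N)|=O(1/N)$, the maximum being over all configurations.

For $m=2$, the constant $\kappa$ is explicit. Write $v=v_{a_2}$. Equation (4.3) gives $I^2=2\int_0^\infty F$. The variable $2v\int_0^\infty F$ has the law of the time at which a Brownian motion started at $1$ hits $0$. Hence $1/I$ is distributed as $\sqrt v\,|\mathcal N|$, with $\mathcal N$ standard normal, and $\kappa=\sqrt{2v/\pi}$.

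We do not obtain a rate when $\dim\ker B>1$.

**Corollary 5.5 (Two types).** *In the notation of Section 2.3, let the initial frequency of type $0$ be $x_N\to x$.*

1. *For $\nu_0\in(0,1)$ and $x\in[0,1]$,*
$$N\Big(h_0^N-\frac{x_N}{d(x_N)}\Big)\to-\frac{\ell_-(1-\ell_-)(1+u\nu_1\ell_-)}{\sqrt\Delta}\;\frac{x(1-x)}{d(x)^3}\Big(1+\frac{d(x)}{d(x_0^+)}\Big).$$
*In particular, for $x\in(0,1)$ the error is negative for large $N$ and of exact order $1/N$.*

2. *At the error threshold $\nu_0=0$, $u=s$, and for $x\in(0,1]$,*
$$\sqrt N\,(1-h_0^N)\to\frac{1-x}{x}\sqrt{\frac{2(1+s)}{\pi s}}.$$

*Proof.* In the first case $m=1$. The limit in Theorem 5.3 is unchanged when $\Phi$ is rescaled, so we take $\Phi=(1,1-\ell_-)^\top$. Then
$$z=\frac{x(1-x)}{d(x)^{2}}\,(1-\ell_-,-1),\qquad ze^{tB}=e^{-\sqrt\Delta\,t}z.$$
Using $u\nu_1\ell_-^2-(s+u)\ell_-+s=0$, we find, for every $\xi\geq0$,
$$(1-\ell_-,-1)\Lambda(\xi)=2\ell_-(1-\ell_-)(1+u\nu_1\ell_-)\,|\xi|.$$
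Moreover, $|(x,1-x)e^{tB}|=\alpha+(1-\alpha)e^{-\sqrt\Delta\,t}$ with $\alpha=d(x)/d(x_0^+)$. Integration gives the formula.

In the second case $m=2$, $\Phi=(s,0)^\top$, $\chi=(0,1)^\top$ and $v=s(1+s)$. Apply Theorem 5.3 with $i=1$, together with Remark 5.4. ∎

## Appendix A. Some properties of the limiting equations

**Lemma A.1.** *Equation (4.1) has a solution in the simplex. It is unique in law and is absorbed at a vertex in finite time.*

*Proof.* Consider the system
$$d\xi_a=\beta_a\xi_a\,dt+\sqrt{2v_a\xi_a|\xi|}\,dW_a,\qquad\xi(0)=y.\tag{A.1}$$
Its coefficients are continuous and of linear growth, and those of $\xi_a$ vanish when $\xi_a=0$. Hence it has a non-negative weak solution. The process $\log|\xi|$ has bounded coefficients, so $|\xi|$ never vanishes. By Itô's formula, $\xi/|\xi|$ solves (4.1).

Conversely, let $y$ solve (4.1), and let $\mathcal E$ be the stochastic exponential of $\sum_a\int(\beta_ay_a\,dt+\sqrt{2v_ay_a}\,dW_a)$. Then $\xi=\mathcal Ey$ solves (A.1). The time change $\int|\xi|\,dt$ turns (A.1) into
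$$d\xi_a=\beta_a\frac{\xi_a}{|\xi|}\,dt+\sqrt{2v_a\xi_a}\,dW_a .$$
The drift is locally Lipschitz away from the origin. The $a$-th noise coefficient depends only on $\xi_a$ and is $\frac12$-Hölder. The Yamada–Watanabe theorem [18] gives uniqueness until $|\xi|$ leaves $(1/n,n)$, for every $n$. Uniqueness in law for (4.1) follows.

Each coordinate $y_a$ has drift bounded in absolute value by $Cy_a(1-y_a)$, and bracket density at least $c\,y_a(1-y_a)$. The first bound shows that $0$ and $1$ are absorbing. Put $\varsigma=\sqrt{y_a(1-y_a)}$. For large $K$, the drift of $e^{Ky_a}$ is at least $\varsigma^2$. While $\varsigma>0$, the bounded process $\varsigma-K'e^{Ky_a}$ therefore has drift at most
$$-c/\varsigma+C\varsigma-K'\varsigma^2 .$$
This is at most $-1$ for large $K'$. So $y_a$ reaches $\{0,1\}$ in finite mean time. ∎

**Lemma A.2.** *Let $\ell\ge2$, and let $f\ge0$ be bounded and continuous with $f(0)=1$. The equation $\theta^{(\ell)}=f(\theta)$, with $\theta(0)=\dots=\theta^{(\ell-1)}(0)=0$, has exactly one solution. It increases strictly to infinity.*

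*Proof.* Existence follows from Peano's theorem. For any solution, $\theta'$ is positive and non-decreasing on $(0,\infty)$. We may thus use $u=(\ell!\,\theta)^{1/\ell}$ as the independent variable. Put $\xi_k=(\ell-k)!\,\theta^{(k)}/u^{\ell-k}$ for $1\le k\le\ell$. Then $\xi_k\to1$ as $u\downarrow0$, $du/dt=\xi_1$, and
$$u\frac{d\xi_k}{du}=(\ell-k)\Big(\frac{\xi_{k+1}}{\xi_1}-\xi_k\Big)\quad(1\le k<\ell),\qquad\xi_\ell=f(u^\ell/\ell!).\tag{A.2}$$

At $\xi=(1,\dots,1)$, the Jacobian of the right-hand side in $(\xi_1,\dots,\xi_{\ell-1})$ acts by
$$(Jp)_k=(\ell-k)(p_{k+1}-p_k-p_1),\qquad p_\ell=0.$$
Write $(n)_j$ for the falling factorial. For $j=2,\dots,\ell$, the non-zero vector $p_k=(\ell-k)_j-\frac{\ell-k}{\ell}(\ell)_j$ satisfies $Jp=-jp$. Choose the Euclidean norm in which these $\ell-1$ eigenvectors are orthonormal.

Let $D$ be the difference of the vectors $(\xi_1,\dots,\xi_{\ell-1})$ obtained from two solutions. As $u\downarrow0$,
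$$u\frac d{du}\|D\|^2\le(-4+o(1))\|D\|^2\le0.$$
Since $D(0+)=0$, it vanishes near zero. The system (A.2) is locally Lipschitz in $\xi$ on $\{u>0,\ \xi_1>0\}$, so $D$ vanishes everywhere. Finally, $t=\int_0^u\xi_1(u')^{-1}du'$ determines $\theta$. ∎
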